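\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CM}{\mathfrak{C}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title[Families of Ideals of the Weyl Algebra]
{Families of Ideals of the Weyl Algebra\\ and the Classifying Space $BSU$}
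\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\RR$ be the set of isomorphism classes of right ideals in the first complex Weyl algebra $A$. Berest and Wilson identified $\RR$, as a set with an action of $\Aut(A)$, with the disjoint union $\CM$ of the Calogero--Moser spaces $\CM_n$. We extend their theorem to families. We glue the $\CM_n$ into one connected space, and prove that for a smooth variety $S$ the rank one projective modules over $\OO_S\otimes A$ are classified, up to line bundles on $S$, by the continuous piecewise algebraic maps $S\to\CM$. No filtration or framing is imposed, and $n$ may jump. We then show that this moduli space of ideals is homotopy equivalent to $BSU$. For a singular affine base the classifying map determines the module exactly when the base is seminormal, and over a normal surface there can be maps that come from no module.
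\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the sense in which the ideal classes of the Weyl algebra form a moduli space. We begin with the classification of these classes, due to Berest and Wilson.

Let $A=\C\langle x,y\rangle/([x,y]-1)$, and let $G=\Aut(A)$. By an \emph{ideal} we mean a finitely generated torsion-free right $A$-module of rank one; these are the modules isomorphic to nonzero right ideals of $A$. Write $\RR$ for the set of their isomorphism classes. The \emph{Calogero--Moser space} $\CM_n$ is the variety of conjugacy classes of pairs $(\X,\Y)$ of $n\times n$ matrices such that $[\X,\Y]+\I$ has rank one; $\CM_0$ is a point. It is smooth, affine and irreducible of dimension $2n$ (see \cite{W}). Let $\CM$ be the disjoint union of the $\CM_n$.

\begin{theorem}[\cite{BW1}, \cite{BW2}]\label{BW}
There are mutually inverse $G$-equivariant bijections $\omega:\CM\to\RR$ and $\theta:\RR\to\CM$. The orbits of $G$ in $\CM$ are the spaces $\CM_n$.
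\end{theorem}

This is a statement about sets, and the introduction to \cite{BW2} points out that no intrinsic algebraic structure on $\RR$ was known. Later work has carried the bijection over to other algebras (see, for example, \cite{BGK}, \cite{BC2}), and has interpreted the individual varieties $\CM_n$ as moduli spaces of objects with extra structure. The closest result to ours is that of Nevins and Stafford (\cite{NS}, Proposition~8.13): $\CM_n$ is a fine moduli space for \emph{framed} sheaves on a quantum projective plane, with $n$ fixed. Ben-Zvi and Nevins treat filtered $\mathcal D$-modules on curves in \cite{BN1}, and families of $\mathcal D$-bundles trivialized off a divisor in \cite{BN2}.

A family of $A$-modules does not come with such a structure, and in general it cannot be given one that keeps $n$ constant. For example, the ideals $x^2A+(xy-bx+1)A$ belong to $\CM_1$, but they tend to the free ideal $xA$ as $b\to\infty$. So the moduli space of ideals is not the disjoint union of the $\CM_n$. Our aim is to find out what it is.

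A \emph{variety} will be a reduced separated scheme of finite type over $\C$. Topological terms refer to the classical topology unless we say otherwise. A \emph{family of ideals} over a variety $S$ is a quasicoherent sheaf $M$ of right modules over $A_S:=\OO_S\otimes A$ which is finitely generated and projective over each affine open set, and whose fibres $M_s$ have rank one. Thus for $S=\Spec R$ we are studying the rank one projective modules over the Weyl algebra with coefficients in $R$. Each family has a \emph{classifying map}
$$
f_M:S\to\CM\ ,\qquad f_M(s)=\theta(M_s)\ .
$$
To a point $c=(\X,\Y)$ of $\CM$ we attach the plane curve with equation
\begin{equation}\label{tau}
\tau_c(\xi,\eta):=\det\big((\X-\xi)(\Y-\eta)+\I\big)=0\ .
\end{equation}
This curve determines $c$, even if we ignore its horizontal and vertical components. We give $\CM_{\le n}:=\CM_0\sqcup\dots\sqcup\CM_n$ the topology of convergence of these curves, modulo horizontal and vertical lines, and we give $\CM$ the direct limit topology (see Section~\ref{Space}). For instance, $\CM_{\le1}$ is the sphere $\C^2\cup\{\infty\}$. We call a map $S\to\CM$ \emph{regular} if it is continuous, and $S$ is a finite union of locally closed subvarieties on each of which it is a morphism into some $\CM_n$. Our main result is the following.

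\begin{theorem}\label{Main}
Let $S$ be a smooth variety. Then $M\mapsto f_M$ defines a $G$-equivariant bijection
$$
\{\text{isomorphism classes of families of ideals over }S\}\big/\Pic(S)
\ \longrightarrow\ \{\text{regular maps }S\to\CM\}\ .
$$
The action of $\Pic(S)$, by tensor product, is free.
\end{theorem}

When $S$ is a point this is the bijection of Theorem~\ref{BW}, which we use in the proof. Theorem~\ref{Main} implies that the structure we have put on $\CM$ is intrinsic to $\RR$.

\begin{theorem}\label{Top}
The topology of $\CM$ is the finest for which the classifying maps of all families over smooth varieties are continuous, and $G$ acts by homeomorphisms. Each $\CM_{\le n}$ is a compact polyhedron, containing $\CM_n$ (with its usual topology) as a dense open subset.
\end{theorem}

The variety structure of $\CM_n$ is intrinsic too (Corollary~\ref{fixed}). As a set, $\CM_{\le n}$ is obtained from the Uhlenbeck compactification $\bigsqcup_m\CM_m\times S^{n-m}\PP^1$ of \cite{FGIK} by forgetting the points on the line at infinity; we shall not use that compactification.

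Once the strata are glued, the space of ideal classes turns out to be a familiar one.

\begin{theorem}\label{BSU}
The space $\RR\cong\CM$ is homotopy equivalent to $BSU$.
\end{theorem}

The reason is that rank one modules over the Weyl algebra are flexible enough to represent all of $K_0$. Call two families over $S$ \emph{homotopic} if they are joined by a chain of families over $S\times\mathbb A^1$. For regular $R$ we have $K_0(R\otimes A)=K_0(R)$, by a theorem of Quillen.

\begin{theorem}\label{K}
Let $S=\Spec R$ be a smooth connected affine variety. Every element of rank one in $K_0(R)$ is the class of a family of ideals over $S$, and two families are homotopic if and only if they have the same class.
\end{theorem}

It is natural to ask whether Theorem~\ref{Main} holds for every base. It does not, and our last theorem shows how much of it survives.

\begin{theorem}\label{Sing}
$(i)$ Over a seminormal variety, two families with the same classifying map differ by a line bundle. This fails over every affine variety that is not seminormal.

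$(ii)$ Let $S$ be any closed subvariety of $\C^N$. A regular map $S\to\CM$ is the classifying map of a stably free family if and only if it extends to a regular map $\C^N\to\CM$.

$(iii)$ On the normal surface $u^7+v^7+w^7=0$ there is a regular map to $\CM$ that is not the classifying map of any family.
\end{theorem}

Part $(i)$ is an analogue of the theorem of Traverso and Swan on $\Pic R[x]$ (see \cite{T}, \cite{Sw}). We do not have a characterization of the singular varieties over which every regular map comes from a family. Nilpotents in the base add nothing, at least in the affine case, because projective modules lift uniquely (up to isomorphism) modulo nilpotent ideals.

The paper is organized as follows. Section~\ref{Prelim} collects some facts about modules over $R\otimes A$. In Section~\ref{Curve} we show that the curve (\ref{tau}) can be read off from an ideal in a way that commutes with specialization. Section~\ref{Space} constructs the topology on $\CM$, and Section~\ref{Proofs} proves Theorems~\ref{Main} and~\ref{Top}. Theorem~\ref{K} is proved in Section~\ref{KT} by a general position argument, and is combined in Section~\ref{HT} with the known homology of the $\CM_n$ to give Theorem~\ref{BSU}. Singular bases are treated in Section~\ref{SB}.

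\section{The Weyl Algebra over a Commutative Ring}\label{Prelim}

For a commutative $\C$-algebra $R$ we write $A_R=R\otimes A$, and we denote by $F_jA_R$ the span of the monomials $x^ay^b$ with $a+b\le j$. We use the following standard facts (see \cite{MR}). If $R$ is Noetherian, so is $A_R$. Over a field $k$ of characteristic zero, $A_k$ is a hereditary domain with a quotient skew field $Q_k$; its finitely generated torsion-free modules are projective; and it has no nonzero finite-dimensional modules. A simple module over a $\C$-algebra of countable dimension has only scalar endomorphisms. Finally we have generic freeness: if $R$ is a finitely generated domain and $N$ is an $A_R$-module with a good filtration, then all the graded components of $N$ become free after inverting one nonzero element of $R$.

\begin{lemma}\label{fibres}
Let $S$ be a variety and $N$ a locally finitely generated $A_S$-module.

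$(i)$ If $N_s=0$ for all closed points $s$, then $N=0$.

$(ii)$ The set where $N_s=0$, and the set where $N_s$ has a given rank, are constructible.
\end{lemma}
\begin{proof}
Let $S=\Spec R$. If $N\ne0$ it has a simple quotient, on which $R$ acts by scalars; this proves $(i)$. By generic freeness and Noetherian induction, the Hilbert function of $N_s$ is constant on the pieces of a finite stratification of $S$. This gives $(ii)$.
\end{proof}

In particular, a map of families is an isomorphism if it is so on every fibre: it is onto by $(i)$, and then its kernel is locally a direct summand with zero fibres.

\begin{lemma}\label{proj}
Let $R$ be Noetherian and $M$ a finitely generated $A_R$-module. Suppose that for every prime $\p$ of $R$ we have $\Tor_i^R(M,k(\p))=0$ for $i>0$, and $M\otimes k(\p)$ is torsion-free over $A_{k(\p)}$. Then $M$ is projective.
\end{lemma}
\begin{proof}
It suffices to show that $M$ is flat. Call a left $A_R$-module $L$ \emph{good} if $\Tor_i^{A_R}(M,L)=0$ for all $i>0$. The hypotheses imply that all $A_{k(\p)}$-modules are good. If some $L$ is not good, choose one whose annihilator $J\subset R$ is maximal. Extensions of good modules are good, so $J$ is prime. The kernel and cokernel of $L\to L\otimes k(J)$ are direct limits of modules with annihilators larger than $J$, hence are good. The long exact sequences of $\Tor$ now show that $L$ is good, a contradiction.
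\end{proof}

We shall often use the following form of curve selection. Let $\varphi:T\to T'$ be a morphism of varieties. Every point in the Zariski closure of $\varphi(T)$ is $\gamma(0)$ for some smooth pointed curve $(B,0)$ and some morphism $\gamma:B\to T'$ whose restriction to $B\setminus\{0\}$ lifts to $T$.

\section{The Curve Associated to an Ideal}\label{Curve}

\subsection{Representing Polynomials}
Let $k$ be a field of characteristic zero. For $P=\sum c_{ab}\xi^a\eta^b\in k[\xi,\eta]$ we set $\widehat P=\sum c_{ab}x^ay^b\in A_k$. For nonzero $P$ and $P'$ we write $P\sim P'$ if $P/P'=f(\xi)g(\eta)$ for some rational functions $f$ and $g$. This holds if and only if
\begin{equation}\label{closed}
P(\xi,\eta)P(\xi',\eta')P'(\xi,\eta')P'(\xi',\eta)=P'(\xi,\eta)P'(\xi',\eta')P(\xi,\eta')P(\xi',\eta)\ .
\end{equation}
Following \cite{BW2}, we study an ideal through the two localizations $k(x)[y]$ and $k(y)[x]$ of $A_k$.

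\begin{definition}
A nonzero polynomial $P$ \emph{represents} the right ideal $M\subseteq A_k$ if
$$
M\,k(x)[y]=k(x)[y]\qquad\text{and}\qquad M\,k(y)[x]=\widehat P\,k(y)[x]\ .
$$
\end{definition}

\begin{lemma}\label{rep}
Suppose that $P$ represents $M$ and $P'$ represents $M'$. Then $M\cong M'$ if and only if $P\sim P'$. Moreover, $\Aut(M)=k^\times$.
\end{lemma}
\begin{proof}
For nonzero polynomials $f$ and $g$, the module $A_k/(f(x)A_k+g(y)A_k)$ is finite-dimensional, hence zero. Therefore $A_k=k(x)[y]\cap k(y)[x]$. Since $M$ is projective, it follows that $M=k(x)[y]\cap\widehat P\,k(y)[x]$, and similarly for $M'$. An isomorphism $M\to M'$ is left multiplication by some $u\in Q_k$. By the above, $uM=M'$ if and only if $u=f(x)\in k(x)^\times$ and $f(x)\widehat P=\widehat{P'}g(y)$ for some $g\in k(y)^\times$. Clearing denominators, we see that this equation is equivalent to $f(\xi)P=P'g(\eta)$. If $P=P'$, it forces $f$ to be constant.
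\end{proof}

Now let $[\X,\Y]+\I=ij$, where $i$ is a column and $j$ a row vector, all over $k$. Put $p(\xi)=\det(\X-\xi)$ and $q(\eta)=\det(\Y-\eta)$, let $\tau$ be as in (\ref{tau}), and define
\begin{equation}\label{MXY}
M(\X,\Y):=p(x)^2A_k+\widehat\tau A_k\ .
\end{equation}
For $n=0$ we take $p=q=\tau=1$. Consider the elements
$$
\kappa=1-j(\Y-y)^{-1}(\X-x)^{-1}i\ ,\qquad \chi=1+j(\X-x)^{-1}(\Y-y)^{-1}i
$$
of $Q_k$. Since $[\X-x,\Y-y]=ij$, we have $\chi\kappa=1$. Also
$$
1+j(\X-\xi)^{-1}(\Y-\eta)^{-1}i=\frac{\det((\Y-\eta)(\X-\xi)+ij)}{p(\xi)q(\eta)}=\frac{\tau}{p(\xi)q(\eta)}\ ,
$$
so that $p(x)\chi q(y)=\widehat\tau$. Berest and Chalykh \cite{BC1} proved that, for $k=\C$, the class $\omega(\X,\Y)$ contains the fractional ideal $\kappa\,p(x)A+q(y)A$. Multiplying on the left by $p(x)\chi$, we find that \emph{$\omega(\X,\Y)$ is the class of $M(\X,\Y)$}. Further,
$$
p(x)^2=\widehat\tau\,q(y)^{-1}\kappa\,p(x)\in\widehat\tau\,k(y)[x]\ ,
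$$
so \emph{$\tau$ represents $M(\X,\Y)$}. Theorem~\ref{BW} and Lemma~\ref{rep} now give
\begin{equation}\label{inj}
\tau_c\sim\tau_{c'}\quad\Longleftrightarrow\quad c=c'\qquad(c,c'\in\CM)\ .
\end{equation}

We also recall how to find $n$ from a right ideal $M\subseteq A$ with $\theta(M)\in\CM_n$: there is an integer $a$ such that
\begin{equation}\label{hilb}
\dim(M\cap F_jA)=\dim F_{j-a}A-n\qquad\text{for }j\gg0
\end{equation}
(see \cite{BW2}, Proposition~4.3 and the proof of Lemma~6.1).

\begin{lemma}\label{field}
Let $K$ be a finitely generated extension field of $\C$. Then (\ref{MXY}) defines a bijection from $\bigsqcup_n\CM_n(K)$ to the set of classes of ideals of $A_K$, and (\ref{hilb}) holds over $K$.
\end{lemma}
\begin{proof}
The algebraic closure $\overline K$ is isomorphic to $\C$ as an abstract field, and our formulas have integer coefficients. So the Lemma holds for $\overline K$, and the bijection commutes with the Galois group. An ideal $M$ of $A_K$ therefore determines a point of some $\CM_n(K)$. The quadruples $(\X,\Y,i,j)$ form a principal $GL_n$-bundle over $\CM_n$ (see \cite{W}), so every $K$-point is given by matrices over $K$. By Lemma~\ref{rep}, the isomorphisms from $M$ to $M(\X,\Y)$ over $\overline K$ are the nonzero elements of a line in $\Hom(M,M(\X,\Y))\otimes\overline K$. This line is Galois-stable, hence defined over $K$.
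\end{proof}

\subsection{Specialization}
Let $O$ be the local ring of a smooth complex curve at a point, with uniformizer $t$ and fraction field $K$. By a family over $O$ we mean a finitely generated projective $A_O$-module $M$ of rank one. We write $M_K$ and $M_0=M/tM$ for its two fibres.

\begin{proposition}\label{spec}
Let $(\X,\Y)\in\CM_n(K)$.

$(i)$ Up to isomorphism, there is exactly one family $M$ over $O$ with $M_K\cong M(\X,\Y)$.

$(ii)$ Multiply $\tau$ by a power of $t$ so that it has coefficients in $O$ and nonzero reduction $\overline\tau$. Then $\overline\tau\sim\tau_c$, where $c=\theta(M_0)$.

$(iii)$ The point $c$ belongs to $\CM_{\le n}$.
\end{proposition}
\begin{proof}
Since $A_O/tA_O=A$ is a domain, the $t$-adic order is a valuation on $A_K$. It extends to $Q_K$. Its valuation ring $Q^\circ$ has residue field $Q_\C$, and $A_O=A_K\cap Q^\circ$.

$(i)$ Let $M=M(\X,\Y)\cap A_O$. Then $A_O/M$ has no $t$-torsion, so $M_0$ is a nonzero right ideal of $A$, and $M$ is a family by Lemma~\ref{proj}. Let $M'$ be any family with $M'_K=M(\X,\Y)$. Since $M'$ is projective, we have $M'=M'_K\cap M'Q^\circ$. Since it is finitely generated, $M'Q^\circ=t^mQ^\circ$ for some $m$. Hence $M'=t^mM$.

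$(ii)$ Rescale $p$ in the same way as $\tau$. Then $p(x)^2$ and $\widehat\tau$ belong to $M$, so $M_0$ contains both a nonzero polynomial in $x$ and $\widehat{\overline\tau}$. As $\widehat\tau$ is a unit of $Q^\circ$, we have
$$
M\subseteq\widehat\tau\,K(y)[x]\cap Q^\circ=\widehat\tau\,\big(K(y)[x]\cap Q^\circ\big)\ .
$$
An element of $K(y)[x]\cap Q^\circ$ can be written $ag(y)^{-1}$ with $a\in A_O$ and $g\in O[y]$ nonzero modulo $t$, so its residue lies in $\C(y)[x]$. Thus $M_0\subseteq\widehat{\overline\tau}\,\C(y)[x]$. This shows that $\overline\tau$ represents $M_0$, and Lemma~\ref{rep} applies.

$(iii)$ Let $E_j$ be the image of $M\cap F_jA_O$ in $M_0$. The $E_j$ form an exhaustive filtration of $M_0$. Since $M\cap F_jA_O$ is a direct summand of $F_jA_O$, we have $\dim E_j=\dim F_{j-a}A-n$ for large $j$, by (\ref{hilb}). Let $b\ge0$ be the largest integer such that $E_j\subseteq D_j:=M_0\cap F_{j-b}A$ for all $j$.

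The space $T=\bigoplus_jD_j/E_j$ is a finitely generated graded module over the Rees algebra $\boldsymbol A=\bigoplus_jF_jA$. It is killed by a power of the central element $Z=1\in F_1A$. By the choice of $b$, the module $T/TZ$ is the quotient of an ideal of the polynomial ring $\operatorname{gr}A$ by a \emph{nonzero} homogeneous subideal. So the graded components of $T/TZ$, and hence those of $T$, have bounded dimension. If $c\in\CM_m$, then (\ref{hilb}) gives an integer $a'$ with
$$
\dim T_j=\dim F_{j-a'}A-\dim F_{j-a}A+n-m\qquad\text{for }j\gg0\ .
$$
Boundedness forces $a'=a$, and then $n-m=\dim T_j\ge0$.
\end{proof}

\section{The Space of Ideal Classes}\label{Space}

Let $\PP_n$ be the projective space of nonzero polynomials of degree at most $n$ in each of $\xi$ and $\eta$. The map $c\mapsto\tau_c$ is a morphism $\CM_m\to\PP_n$ for each $m\le n$. Let $\ZZ_n\subseteq\PP_n$ be the set of $P$ such that $P\sim\tau_c$ for some $c\in\CM_{\le n}$. By (\ref{inj}) this $c$ is unique, so we have a surjection
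$$
\rho:\ZZ_n\to\CM_{\le n}\ .
$$

\begin{lemma}
The set $\ZZ_n$ is Zariski closed in $\PP_n$.
\end{lemma}
\begin{proof}
By (\ref{closed}), the set $\Gamma_m=\{(P,c):P\sim\tau_c\}$ is Zariski closed in $\PP_n\times\CM_m$, and $\ZZ_n$ is the union of the projections of the $\Gamma_m$ for $m\le n$. Let $P_0$ be in the closure of one of these projections. Then $P_0$ is the limit of $P_b$ as $b\to0$ on a smooth curve $B$, where $b\mapsto(P_b,c_b)$ is a morphism $B\setminus\{0\}\to\Gamma_m$. By Proposition~\ref{spec}, the limit of $\tau_{c_b}$ in $\PP_n$ is equivalent to $\tau_c$ for some $c\in\CM_{\le m}$. The relation $\sim$ is closed, so $P_0\sim\tau_c$.
\end{proof}

We give $\CM_{\le n}$ the quotient topology from $\ZZ_n$. As the quotient of a compact Hausdorff space by a closed equivalence relation, it is compact and Hausdorff. The inclusion $\CM_{\le n-1}\to\CM_{\le n}$ is continuous, hence a closed embedding. We give $\CM$ the direct limit topology.

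Call a map $f:S\to\CM$ \emph{constructible} if $S$ is a finite union of locally closed subvarieties on each of which $f$ is a morphism into some $\CM_m$. Thus ``regular'' means ``constructible and continuous''. The map $\rho$ is regular: indeed, the projections $\Gamma_m\to\PP_n$ are injective, and in characteristic zero an injective morphism has a piecewise algebraic inverse.

\begin{lemma}\label{curves}
A constructible map $f:S\to\CM_{\le n}$ is continuous provided that $f\gamma$ is continuous for every morphism $\gamma$ from a smooth curve to $S$.
\end{lemma}
\begin{proof}
The set $\Gamma=\{(s,P)\in S\times\ZZ_n:f(s)=\rho(P)\}$ is constructible. If it is not Zariski closed, there is a morphism $(\gamma,\delta):B\to S\times\ZZ_n$ such that $f\gamma=\rho\delta$ on $B\setminus\{0\}$ but not at $0$; then $f\gamma$ is not continuous. So $\Gamma$ is closed. Its image in $S\times\CM_{\le n}$ is the graph of $f$, which is therefore closed. Since $\CM_{\le n}$ is compact, $f$ is continuous.
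\end{proof}

\begin{proposition}\label{reg}
For any family $M$ over any variety $S$, the map $f_M$ is regular. If $S$ is irreducible with function field $K$, the value of $f_M$ at the generic point is the $K$-point that corresponds to $M_K$ in Lemma~\ref{field}.
\end{proposition}
\begin{proof}
Let $S=\Spec R$ be irreducible, and let $M_K\cong M(\X,\Y)$. After shrinking $S$, we may assume that $(\X,\Y)$ defines a morphism $S\to\CM_n$ given by matrices over $R$, that $M\cong p(x)^2A_R+\widehat\tau A_R$, and that the quotient of $A_R$ by this ideal is flat over $R$. Then $M_s\cong M(\X_s,\Y_s)$ for all $s$. This proves the second statement. By Noetherian induction, it also shows that $f_M$ is always constructible.

By Lemma~\ref{curves}, it remains to prove continuity at a point $0$ of a smooth curve $B$. On a punctured neighbourhood of $0$ we have $f_M=\rho\circ\tau$, where $\tau$ is a morphism to the projective variety $\ZZ_n$. This morphism extends over $0$, and by Proposition~\ref{spec}$(ii)$ the equality holds there too.
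\end{proof}

The group $G$ acts on families by twisting the module structure, and $f_{\sigma M}=\sigma\circ f_M$ by Theorem~\ref{BW}. Tensoring with a line bundle does not change $f_M$. So the map in Theorem~\ref{Main} is well defined and equivariant.

\section{Proof of Theorem~\ref{Main} and Theorem~\ref{Top}}\label{Proofs}

\subsection{Uniqueness}
Recall that a variety $S$ is \emph{seminormal} if every finite bijective morphism from a variety to $S$ is an isomorphism. This is a local property, and normal varieties have it.

\begin{proposition}\label{unique}
Let $M$ and $M'$ be families over a seminormal variety $S$, with $f_M=f_{M'}$. Then $M'\cong L\otimes M$ for a line bundle $L$, which is unique up to isomorphism.
\end{proposition}
\begin{proof}
Let $H$ be the sheaf of $A_S$-homomorphisms from $M$ to $M'$. Its formation commutes with base change, and locally it is a direct summand of $\OO_S\otimes U$, where $U$ is a space of matrices over $A$. By Lemma~\ref{rep}, the isomorphisms $M_s\to M'_s$ span a line $\ell(s)\subset H_s$. We claim that these lines are the fibres of a line subbundle $L\subset H$. The evaluation map $L\otimes M\to M'$ is then an isomorphism, because it is so on every fibre. Conversely, any isomorphism $L'\otimes M\to M'$ identifies $L'$ with $L$.

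The claim is local, so we may regard $\ell(s)$ as a line in $U$. On any irreducible subvariety of $S$ the two families have isomorphic generic fibres (Proposition~\ref{reg}), so they are isomorphic over a dense open subset. By Noetherian induction, $\ell$ takes values in $\PP(U_0)$ for some finite-dimensional $U_0\subset U$, and its graph $\Gamma$ is constructible. If $\gamma:B\to S$ is a morphism from a smooth curve, then $\gamma^*M$ and $\gamma^*M'$ are isomorphic near each point of $B$, by Proposition~\ref{spec}$(i)$. Hence $\ell\gamma$ is a morphism. By curve selection, $\Gamma$ is Zariski closed in $S\times\PP(U_0)$. The projection $\Gamma\to S$ is proper and bijective, hence an isomorphism. So $\ell$ is a morphism, and we take $L=\ell^*\OO(-1)$; it lies in $H$ because $S$ is reduced.
\end{proof}

\subsection{Existence}
We construct a family on a modification of the base, and then push it down. For the first step we use a theorem of Artin and Zhang (\cite{AZ}, Theorem~E4.3). It says that if a connected graded algebra stays Noetherian after every commutative Noetherian base change, then the flat graded quotients of a finitely generated graded module, with a given Hilbert function, are represented by a projective scheme. This applies to the Rees algebra $\boldsymbol A$.

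\begin{lemma}\label{up}
Let $S$ be smooth and irreducible, and let $f:S\to\CM$ be regular. There is a composite $\pi:S'\to S$ of blow-ups with smooth centres, and a family $N$ over $S'$, such that $f_N=f\pi$.
\end{lemma}
\begin{proof}
The generic value of $f$ is a point $(\X,\Y)$ over the function field $K$ of $S$. The graded right ideal $\bigoplus_jM(\X,\Y)\cap F_jA_K$ of $K\otimes\boldsymbol A$ defines a rational map from $S$ to one of the projective schemes above. By Hironaka's theorem, it becomes a morphism on some $S'$ of the required kind. We obtain a graded right ideal $\boldsymbol N\subset\OO_{S'}\otimes\boldsymbol A$ with flat quotient.

Taking the direct limit of the graded components under multiplication by $Z$, we get a right ideal $N\subset A_{S'}$ with flat quotient and with generic fibre $M(\X,\Y)$. Its fibres are right ideals of Weyl algebras; they are nonzero because those of $\boldsymbol N$ are. So $N$ is a family, by Lemma~\ref{proj}. The continuous maps $f_N$ and $f\pi$ agree on a dense open set, hence everywhere.
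\end{proof}

The next lemma is modelled on Ishimura's descent theorem for vector bundles \cite{I}.

\begin{lemma}\label{down}
Let $\pi:S'\to S$ be the blow-up of a smooth variety along a smooth connected subvariety $W$. Let $N$ be a family over $S'$ with $f_N=f\pi$ for some map $f:S\to\CM$. Then $f=f_M$ for a family $M$ over $S$.
\end{lemma}
\begin{proof}
Let $E$ be the exceptional divisor. Locally on $W$ we have $E=W\times\PP^{c-1}$. Let $N_0$ be the restriction of $N$ to a section of this product. By Proposition~\ref{unique}, after shrinking $W$ we have $N|_E\cong\OO(d)\otimes\pi^*N_0$. The integer $d$ is determined by the restriction of $N$ to any one fibre, so it is constant on $W$. Replacing $N$ by $\OO(dE)\otimes N$, we may assume that $d=0$.

We show that $M=\pi_*N$ is a family. For this we may suppose that $S=\Spec R$, and that $N|_E\cong\pi^*N_0$. Every locally finitely generated $A_{S'}$-module is a quotient of a finite sum of sheaves $\OO(kE)\otimes A$. So Serre's argument by descending induction on $i$ shows that the $A_R$-modules $H^i(S',N)$ are finitely generated. For a prime $\p$ of $R$ we have
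\begin{equation}\label{bc}
R\Gamma(S',N)\otimes^L_Rk(\p)\cong R\Gamma\big(S',N\otimes_R^Lk(\p)\big)\ .
\end{equation}
If $\p\notin W$, this is the fibre of $N$ at $\p$. Let $\p\in W$, and let $\Lambda\cong\PP^{c-1}_{k(\p)}$ be the fibre of $\pi$ over $\p$. The Koszul complex of a regular system of parameters of $R_\p$ gives the standard formula
$$
\Tor^R_i(\OO_{S'},k(\p))\cong\Omega^i_\Lambda(i)
$$
(cf.\ \cite{H}, Section~11.2). Since $N$ is flat over $S'$, the homology sheaves of $N\otimes^L_Rk(\p)$ are $\Omega^i_\Lambda(i)\otimes N_0(\p)$, where $N_0(\p)$ denotes the fibre of $N_0$. For $i>0$ the sheaf $\Omega_\Lambda^i(i)$ has no cohomology. So (\ref{bc}) is $N_0(\p)$, in degree zero.

It follows that the highest nonzero module $H^i(S',N)$ cannot have $i>0$: all its fibres would vanish, contrary to Lemma~\ref{fibres}. Thus $R\Gamma(S',N)=M$. Our calculation of (\ref{bc}) now shows that $M$ satisfies the hypotheses of Lemma~\ref{proj}, and that $f_M=f$.
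\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Injectivity, and freeness of the action of $\Pic(S)$, are contained in Proposition~\ref{unique}. For surjectivity, apply Lemma~\ref{up} to each component of $S$, and then apply Lemma~\ref{down} to each blow-up in turn.
\end{proof}

On a smooth curve with function field $K$, every $K$-point of $\CM_n$ extends uniquely to a regular map, because $\ZZ_n$ is projective. So, for example, the rank one projective modules over the polynomial ring $A[t]$ are classified by $\bigsqcup_n\CM_n(\C(t))$. Those over $A[t_1,\dots,t_r]$ are classified by the rational maps $\C^r\dashrightarrow\CM_n$ $(n\ge0)$ that extend to regular maps $\C^r\to\CM$.

\subsection{The Topology}
\begin{proof}[Proof of Theorem~\ref{Top}]
Let $T_n\to\ZZ_n$ be a resolution of singularities. The composite $T_n\to\CM_{\le n}$ is regular, so it is the classifying map of a family. It is also a quotient map, being a surjection of compact Hausdorff spaces. Together with Proposition~\ref{reg}, this proves the first assertion. The formula $\sigma\circ f_M=f_{\sigma M}$ then shows that each $\sigma\in G$ is continuous.

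Let $\CM_n'$ be the open subspace $\CM_{\le n}\setminus\CM_{\le n-1}$. The identity map from the variety $\CM_n$ to $\CM_n'$ is continuous. Since $\CM_n$ is a countable union of compact sets, Baire's theorem shows that one of these has an interior point in $\CM_n'$. The inverse map is continuous at that point. But $G$ acts transitively, by homeomorphisms for both topologies, so the inverse map is continuous everywhere.

For density, take $\X=\operatorname{diag}(x_1,\dots,x_n)$ with distinct $x_a$, and let $\Y_{aa}=y_a$ and $\Y_{ab}=(x_a-x_b)^{-1}$ for $a\ne b$. As $x_n\to\infty$ we have $x_n^{-1}\tau\to(y_n-\eta)\tau'$, where $\tau'$ belongs to the pair obtained by deleting the last row and column. So the closure of $\CM_n$ meets $\CM_{n-1}$. Being $G$-stable, it contains $\CM_{n-1}$, and by induction it is $\CM_{\le n}$.

Finally, the quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is semialgebraic, and so is the quotient map (Brumfiel \cite{B}). Hence the pair $(\CM_{\le n},\CM_{\le n-1})$ can be triangulated.
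\end{proof}

\begin{corollary}\label{fixed}
Let $S$ be seminormal. The families over $S$ whose fibres all belong to $\CM_n$ are classified, modulo $\Pic(S)$, by the morphisms of varieties $S\to\CM_n$.
\end{corollary}
\begin{proof}
The classifying map of such a family is constructible, and is continuous for the usual topology of $\CM_n$. Its graph is therefore a subvariety that projects homeomorphically onto $S$. This projection is proper and bijective, hence an isomorphism. Conversely, by Theorem~\ref{Main} there is a family over $\CM_n$ whose classifying map is the inclusion, and we can pull it back to $S$. Uniqueness is Proposition~\ref{unique}.
\end{proof}

\section{Ideals and $K$-Theory}\label{KT}

Stafford \cite{St} proved that a projective module of rank at least two over a Weyl algebra has a free summand. We need a version of this for $A$ that is uniform in any number of parameters. As in Serre's splitting theorem, it comes from a dimension count.

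\begin{lemma}\label{gp}
Let $m\ge1$ and $N\ge0$, and let $U\subset A^m$ be a finite-dimensional subspace. There is a linear map $\alpha:\C^N\to A^m$ with the following property. If $c_1,\dots,c_k\in\C^N$ are linearly independent and $u_1,\dots,u_k\in U$, then the elements $\alpha(c_i)+u_i$ are linearly independent over $A$ if $k\le m$, and generate $A^m$ if $k=m+1$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being empty. Suppose that $\alpha$ is defined on $\C^{N-1}$. We have to choose the image $b$ of the last basis vector. After a linear change of the pairs $(c_i,u_i)$, each new case concerns elements
$$
v_1,\ \dots,\ v_{k-1},\ b+e\ ,
$$
where $v_1,\dots,v_{k-1}$ are independent over $A$ by the inductive hypothesis. Here $(v_1,\dots,v_{k-1},e)$ ranges over a variety $\Sigma$ that does not depend on $b$, and all these elements lie in $(F_dA)^m$ for some fixed $d$. We look for $b$ in $(F_DA)^m$, with $D$ large. Fix a point of $\Sigma$, and put $P=A^m/\sum v_iA$.

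Let $h$ be a nonzero homomorphism from $A^m$ to any $A$-module. The spaces $h((F_jA)^m)$, $j\geq 0$, are nonzero and strictly increasing, because $A$ has no nonzero finite-dimensional modules. So the equation $h(b+e)=0$ has codimension at least $D+1$ in $(F_DA)^m$.

If $k\le m$, then $b$ is bad only if $b+e$ maps to zero in the quotient of $P$ by its torsion submodule. This quotient is nonzero, so the bad $b$ have codimension at least $D+1$.

If $k=m+1$, the image of $(F_jA)^m$ in $P$ has dimension at most
$$
m(\dim F_jA-\dim F_{j-d}A)=mdj+O(1)\ .
$$
By additivity of multiplicity, $P$ has length at most $md$. Now $b$ is bad only if $h(b+e)=0$ for some nonzero homomorphism $h$ from $P$ to a simple module $P'$. There are finitely many such $P'$ up to isomorphism, and $\dim\Hom(P,P')\le md$ for each of them. So the bad $b$ have codimension at least $D+1-md$.

The set of bad pairs in $\Sigma\times(F_DA)^m$ is constructible, by Lemma~\ref{fibres}$(ii)$. If $D\ge md+\dim\Sigma$, its projection to $(F_DA)^m$ therefore has positive codimension. As there are only finitely many values of $k$, a good $b$ exists.
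\end{proof}

\begin{proposition}\label{kernel}
Let $S$ be a variety, and let $V\subseteq\OO_S^N$ be a subbundle of rank $m+1$, where $m\ge1$. Then there is a surjection $V\otimes A\to A_S^m$. The kernel of any such surjection is a family of ideals, and any two of these families are homotopic.
\end{proposition}
\begin{proof}
For $\alpha$ as in Lemma~\ref{gp}, the induced map $\alpha:V\otimes A\to A^m_S$ is onto on every fibre, hence onto. Any surjection splits locally, so its kernel is a family, and the kernel commutes with base change.

Given surjections $\varphi_0$ and $\varphi_1$, choose $U$ to contain $\varphi_0(V_s)$ and $\varphi_1(V_s)$ for all $s$, and choose $\alpha$ accordingly. Then $(1-t)\varphi_i+t\alpha$ is onto at every point of $S\times\mathbb A^1$. For $t=0$ this is our hypothesis, and for $t\ne0$ it follows from Lemma~\ref{gp} after dividing by $t$. So $\ker\varphi_0$ and $\ker\varphi_1$ are both homotopic to $\ker\alpha$.
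\end{proof}

\begin{proof}[Proof of Theorem~\ref{K}]
Since $R$ is regular and $\operatorname{gr}A_R$ is a polynomial ring over $R$, the map $V\mapsto V\otimes A$ is an isomorphism $K_0(R)\to K_0(A_R)$ (\cite{Q}, \S6, Theorem~7). Homotopic families have the same class, because $K_0(R[t])=K_0(R)$.

A class of rank one can be written $[V]-m$, where $V$ is a vector bundle of rank $m+1\geq 2$. It is the class of the kernel of a surjection $V\otimes A\to A_R^m$, which exists by Proposition~\ref{kernel}. If $M$ and $M'$ both have this class, then after increasing $m$ and $V$ we have
\begin{equation}\label{stable}
M\oplus A_R^m\cong V\otimes A\cong M'\oplus A_R^m\ .
\end{equation}
So $M$ and $M'$ are homotopic, again by Proposition~\ref{kernel}.
\end{proof}

In particular, a family $M$ over a smooth affine variety has a determinant $\det M:=\det V$, and $\det(L\otimes M)=L\otimes\det M$. For such a base, Theorem~\ref{Main} says that $M\mapsto(\det M,f_M)$ is a bijection from the isomorphism classes of families to $\Pic(S)\times\{\text{regular maps }S\to\CM\}$.

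\section{The Homotopy Type}\label{HT}

All homology groups in this section have integer coefficients, and $H^{BM}_*$ denotes Borel--Moore homology.

The variety $\CM_n$ and the Hilbert scheme $\Hilb_n(\C^2)$ are the same hyperk\"ahler quotient by $U(n)$, taken with two different complex structures (see \cite{N}, Chapter~3, and \cite{W}). So there is a diffeomorphism between them that identifies their tautological bundles of rank $n$. The Hilbert scheme is simply connected, since it is smooth and has a dense Zariski open subset isomorphic to $\C^{2n}$. By results of Ellingsrud and Str{\o}mme (\cite{ES1}, \cite{ES2}; see also \cite{LS}, Section~4), its integral cohomology is free, with one generator of degree $2(n-\ell)$ for each partition of $n$ into $\ell$ parts, and is generated as a ring by the Chern classes of the tautological bundle. The tautological bundle on $\CM_n$ is algebraic. So Poincar\'e duality gives the following facts.
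\begin{enumerate}
\item[(a)] $H_*^{BM}(\CM_n)$ is free, with one generator of degree $2(n+\ell)$ for each partition of $n$ into $\ell$ parts.
\item[(b)] $H^{BM}_*(\CM_n)$ is generated by the classes of irreducible closed subvarieties.
\end{enumerate}

\begin{lemma}\label{hom}
The space $\CM$ is simply connected. Its homology groups are free, of the same finite ranks as those of $BSU$. They are generated by the classes $f_*[T]$, where $T$ is a smooth connected projective variety and $f:T\to\CM$ is regular.
\end{lemma}
\begin{proof}
By Theorem~\ref{Top} we have $H_*(\CM_{\le n},\CM_{\le n-1})=H^{BM}_*(\CM_n)$. By (a) and induction, all odd homology vanishes, and there are exact sequences
\begin{equation}\label{ses}
0\to H_*(\CM_{\le n-1})\to H_*(\CM_{\le n})\to H_*^{BM}(\CM_n)\to0\ .
\end{equation}
So $H_*(\CM)$ is free. A part of size $k$ in a partition contributes $2k+2$ to the degree, so the Poincar\'e series is $\prod_{k\ge1}(1-q^{2k+2})^{-1}$. This is also the Poincar\'e series of $H^*(BSU)=\mathbb Z[c_2,c_3,\dots]$.

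Let $W\subseteq\CM_n$ be an irreducible closed subvariety, with projective closure $\overline W$. Let $T$ be a resolution of the closure of the graph of $\tau|_W$ in $\overline W\times\ZZ_n$, and let $f:T\to\ZZ_n\to\CM_{\le n}$ be the resulting regular map. The inverse image $T^\circ$ of $W\subseteq\overline W$ is dense in $T$, and is proper and birational over $W$. Properness implies that $T^\circ=f^{-1}(\CM_n)$. Hence $f_*[T]$ maps to $[W]$ in (\ref{ses}). By (b) and induction, classes of this form generate $H_*(\CM)$.

Lastly, suppose that $\CM_{\le n-1}$ is simply connected, and let $U$ be an open regular neighbourhood of it in $\CM_{\le n}$. Then $\CM_{\le n}$ is the union of the simply connected open sets $U$ and $\CM_n$. Their intersection is nonempty by Theorem~\ref{Top}. It is connected by the Mayer--Vietoris sequence, since $H_1(\CM_{\le n})=0$. So $\CM_{\le n}$ is simply connected, by van Kampen's theorem.
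\end{proof}

\begin{proof}[Proof of Theorem~\ref{BSU}]
For $r\ge2$, let $B_r$ be the variety of $r$-dimensional subspaces of $\C^{2r}$ equipped with a volume form, and let $V_r$ be its tautological bundle. Adding a coordinate line to each subspace gives embeddings $B_r\to B_{r+1}$, whose mapping telescope is a model of $BSU$. By Proposition~\ref{kernel} we can choose a surjection $V_r\otimes A\to A_{B_r}^{r-1}$. Let $\beta_r:B_r\to\CM$ be the classifying map of its kernel.

Homotopic families have homotopic classifying maps, by Proposition~\ref{reg}. So Proposition~\ref{kernel} gives the following principle:
\begin{enumerate}
\item[$(*)$] if $g:S\to B_r$ is a morphism and $M$ is the kernel of any surjection $g^*V_r\otimes A\to A_S^{r-1}$, then $f_M$ is homotopic to $\beta_rg$.
\end{enumerate}
The restriction of $V_{r+1}$ to $B_r$ is $V_r\oplus\OO$. So $(*)$ shows that $\beta_{r+1}|_{B_r}$ is homotopic to $\beta_r$. The maps $\beta_r$ therefore combine to give a map $\beta:BSU\to\CM$.

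We claim that $\beta$ is surjective on homology. Let $f:T\to\CM$ be as in Lemma~\ref{hom}. By Jouanolou's lemma \cite{J}, there is a smooth affine variety $S$ and a bundle of affine spaces $S\to T$; this map is a homotopy equivalence. By Theorem~\ref{Main}, the composite $S\to\CM$ is the classifying map of a family $M$. Twisting by a line bundle, we may assume that $\det M$ is trivial. As in (\ref{stable}), $M$ is the kernel of a surjection $V\otimes A\to A_S^{r-1}$, where $V$ has rank $r$ and trivial determinant. After adding trivial summands to both sides, we may assume that $V$ is a subbundle of $\OO_S^{2r}$. Then $V=g^*V_r$ for some morphism $g:S\to B_r$. By $(*)$, the map $f$ factors through $\beta$ up to homotopy. The claim now follows from Lemma~\ref{hom}.

A surjection between free abelian groups of the same finite rank is bijective, so $\beta$ is an isomorphism on homology. Both spaces are simply connected and have the homotopy type of CW complexes (for $\CM$, because it is an increasing union of polyhedral pairs). By Whitehead's theorem, $\beta$ is a homotopy equivalence.
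\end{proof}

\subsection*{Remark}
The proof identifies the equivalence. If $M$ is a family with trivial determinant over a smooth affine variety, then $\beta^{-1}f_M$ classifies the class $[M]-1$ in topological $K$-theory. The sphere $\CM_{\le1}$ generates $\pi_4(BSU)$.

\section{Singular Bases}\label{SB}

We prove the three parts of Theorem~\ref{Sing} in turn.

\subsection{Failure of Uniqueness}
The first statement of $(i)$ is Proposition~\ref{unique}. For the second we use Schanuel's example (see \cite{Sw}). If $\Spec R$ is not seminormal, its normalization has a function $a\notin R$ with $a^2,a^3\in R$. Put $R'=R[a]$. The $R[x]$-submodule $(a^2,1+ax)$ of $R'[x]$ is invertible, with inverse $(a^2,1-ax)$. Extending scalars, we get a projective module
$$
M=a^2A_R+(1+ax)A_R\subset A_{R'}
$$
whose fibres are all free of rank one. So $M$ has the same classifying map as $A_R$.

Suppose that $M\cong L\otimes A$. Localize $R$ at a maximal ideal where we still have $a\notin R$. Then $M=uA_R$ for some $u\in A_{R'}$. Since $MA_{R'}=A_{R'}$ and $R'$ is reduced, $u$ is a unit of $R'$. From $1+ax\in uA_R$ we get $u^{-1}\in R$ and $au^{-1}\in R$. As $R'$ is integral over $R$, the element $u^{-1}$ is a unit of $R$. Hence $a\in R$, a contradiction.

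\subsection{Stably Free Families}
A regular map on $\C^N$ comes from a family, by Theorem~\ref{Main}. This family is stably free, because $K_0(A[t_1,\dots,t_N])=\mathbb Z$; hence so is its restriction to $S$.

Conversely, a stably free family $M$ over $S$ is the kernel of a surjection $\varphi:A_S^{m+1}\to A_S^m$, with $m\geq 1$. Lift $\varphi$ to a matrix $\widetilde\varphi$ over $A[t_1,\dots,t_N]$. Let $U\subset A^m$ be a finite-dimensional space that contains the columns of $\widetilde\varphi$ at all points, and let $g_1,\dots,g_k$ generate the ideal of $S$. Choose $\alpha:(\C^{m+1})^k\to A^m$ as in Lemma~\ref{gp}, and define a new matrix by
$$
\Phi(v)=\widetilde\varphi(v)+\alpha(g_1v,\dots,g_kv)\ ,\qquad v\in\C^{m+1}\ .
$$
On $S$ it agrees with $\varphi$, and off $S$ it is onto by Lemma~\ref{gp}. So $\ker\Phi$ is a family over $\C^N$ that extends $M$, and its classifying map extends $f_M$. This proves $(ii)$.

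\subsection{Failure of Existence}
Let $R=\C[u,v,w]/(u^7+v^7+w^7)$, with its usual grading, and let $S=\Spec R$. Let $\pi:S'\to S$ be the blow-up of the vertex. Then $S'$ is the total space of $\OO_E(-1)$ over the Fermat curve $E$, and $u,v$ generate the ideal $\OO(-E)$ of the zero section. Put $h=w^2$, and consider the map
$$
A_{S'}^2\to\OO(-E)\otimes A\ ,\qquad(r,s)\mapsto(u-hx)r+(v-hy)s\ .
$$
Divide $u$, $v$ and $h$ by a local generator of $\OO(-E)$. Where the resulting function $h$ is nonzero, the two coefficients have a nonzero scalar commutator. Where it vanishes, one of the coefficients is a nonzero scalar. So the map is onto, and its kernel $N$ is a family. The second case occurs at all points of $E$, so the fibres of $N$ along $E$ are free. Hence $f_N=f\pi$ for some map $f:S\to\CM$. This map is constructible, and it is continuous because $\pi$ is a quotient map.

Suppose that $f=f_M$ for a family $M$ over $S$. By Proposition~\ref{unique} we have $\pi^*M\cong L\otimes N$ for a line bundle $L$ on $S'$. The fibre of $M$ at the vertex is free, so $M$ is free on every infinitesimal neighbourhood of the vertex. Therefore $L\otimes N$ is free on the divisor $4E$, whose structure sheaf is $\OO'=\bigoplus_{d=0}^3\OO_E(d)$. We show that this is impossible.

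Let $E_u$ and $E_v$ be the open subsets of $E$ where $u\ne0$ and $v\ne0$. The elements $\lambda=1-hx/u$ and $\mu=1-hy/v$ are units of $\OO'\otimes A$ over $E_u$ and $E_v$ respectively. Over these two sets, the restriction of $N$ to $4E$ is freely generated by
$$
n_u=\big(-(v/u)\lambda^{-1}\mu\,,\,1\big)\,\lambda\qquad\text{and}\qquad
n_v=\big(1\,,\,-(u/v)\mu^{-1}\lambda\big)\,\mu\ .
$$
On the overlap we have $n_u=-(v/u)\,n_v\,\gamma$. Since $[\lambda,\mu]=h^2/uv$, and terms of degree at least $4$ vanish,
$$
\gamma=\mu^{-1}\lambda^{-1}\mu\lambda=1-\frac{h^2}{uv}\,\mu^{-1}\lambda^{-1}
=\Big(1-\frac{h^2}{uv}\Big)\Big(1-\frac{h^3x}{u^2v}-\frac{h^3y}{uv^2}\Big)\ .
$$

Let $\mathcal G$ be the sheaf of groups $(\OO'\otimes A)^\times/(\OO')^\times$. A generator of $L\otimes N$ on $4E$ gives local generators of $N$ that agree up to $(\OO')^\times$. Comparing them with $n_u$ and $n_v$, we obtain $g\in\mathcal G(E_u)$ and $g'\in\mathcal G(E_v)$ such that $\gamma g=g'$ in $\mathcal G$ on the overlap.

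Let $A'\subset A$ be the span of the nonconstant monomials $x^ay^b$. Since $E$ is reduced, the units of $\OO_E\otimes A$ are those of $\OO_E$. So every section of $\mathcal G$ has a unique representative $1+g_1+g_2+g_3$ with $g_d\in\OO_E(d)\otimes A'$. The representative of $\gamma$ is the last factor in the formula above. Hence the equation $\gamma g=g'$ gives
$$
g_3-g'_3=\frac{h^3x}{u^2v}+\frac{h^3y}{uv^2}\ .
$$
Taking the coefficient of $x$, we find that $w^6/u^2v$ belongs to $R[u^{-1}]+R[v^{-1}]$. That is false, because $R$ is free over $\C[u,v]$ with basis $1,w,\dots,w^6$. This proves $(iii)$, and completes the proof of Theorem~\ref{Sing}.

\end{document}
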